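\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cML}{\mathcal{ML}}
\newcommand{\cCC}{\mathcal{CC}}
\newcommand{\cA}{\mathcal A}
\newcommand{\Pnc}{\mathcal P_{\mathrm{nc}}}
\newcommand{\nf}{\mathrm{nF}}
\newcommand{\II}{I\!I}
\newcommand{\III}{I\!I\!I}
\newcommand{\hg}{\hat g}
\newcommand{\hB}{\hat B}
\newcommand{\hK}{\hat K}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
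\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\bb}{b}
\DeclareMathOperator{\mm}{m}

\title{Volume rigidity of hyperbolic manifolds with convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a compact hyperbolic 3-manifold which has smooth strictly convex boundary, or is a convex core. We show that $N$ is the unique maximizer of the dual volume among all representations of $\pi_1(N)$ in $\PSL(2,\C)$, discrete or not, equipped with a locally convex isometric map of the boundary. This carries the volume rigidity theorem of Gromov, Thurston and Goldman over to manifolds with convex boundary. We also show that the convex core with a given bending lamination is the unique solution of a minimization problem on Teichm\"uller space.

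The proofs rest on a monotonicity formula, which compares a convex surface moving to infinity with the hyperbolic manifolds that fill its induced metric or its third fundamental form. At infinity we use the barycenter method.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a compact, connected, oriented 3-manifold whose interior admits a convex co-compact hyperbolic structure. We assume that $\partial M$ is nonempty and that its components have genus at least two. Let $\cCC(M)$ be the space of convex co-compact structures up to isotopy. The boundary of the convex core of $\sigma\in\cCC(M)$ has a hyperbolic metric $\mm(\sigma)\in\cT(\partial M)$ and a bending lamination $\bb(\sigma)\in\cML(\partial M)$. Thurston conjectured that either of them determines $\sigma$, with Fuchsian structures excluded in the case of bending.

Both conjectures are now theorems. They compare discrete faithful representations with each other, whereas the underlying boundary value problems have other solutions. A locally convex equivariant surface in $\HH^3$ need not be embedded, and its holonomy need not be discrete. For instance, if $M=\Sigma\times[0,1]$, every non-elementary representation which lifts to $\mathrm{SL}(2,\C)$ carries locally convex surfaces on both sides \cite{GKM}. What distinguishes the geometric solution from all the others? For closed manifolds, the strong form of Mostow rigidity says that it has the largest volume. We prove the corresponding statement for manifolds with convex boundary.

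\subsection*{Previous results}
Hyperbolic metrics on $M$ with smooth strictly convex boundary are parameterized by the induced metric on $\partial M$, and also by its third fundamental form, by Labourie \cite{Lab92} and Schlenker \cite{Sch}. For convex cores, Bonahon--Otal \cite{BO} and Lecuire \cite{Lec} described the set $\Pnc(M)$ of bending laminations of non-Fuchsian structures in $\cCC(M)$. Dular and Schlenker proved that $\bb$ is injective on these structures \cite{DS1}, and Dular extended this to geometrically finite ones \cite{Dul}. Very recently, Dular and Schlenker proved that $\mm$ is a homeomorphism \cite{DS2}.

Volume rigidity for representations of closed hyperbolic 3-manifolds is due to Gromov, Thurston and Goldman, see \cite[Chapter 6]{Thu} and \cite{Dun}. Francaviglia and Klaff \cite{FK} treated the finite volume case by the barycenter method of Besson--Courtois--Gallot \cite{BCG}. By doubling, one can allow totally geodesic boundary, provided that the competing representation is Fuchsian on the boundary. Doubling does not apply to a representation with bent boundary. Storm \cite{Sto} used barycenters on doubles of convex cores for a different purpose, namely to bound their volume from below.

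\subsection*{Main results}
The \emph{dual volume} of a compact hyperbolic manifold $N$ with smooth boundary is
\[
V^*(N)=\Vol(N)-\frac12\int_{\partial N}H\,da,
\]
where $H$ is the sum of the principal curvatures. Let $\widetilde M$ be the universal cover of $M$. A representation $\rho\colon\pi_1(M)\to\PSL(2,\C)$ together with a $\rho$-equivariant map $f\colon\partial\widetilde M\to\HH^3$ has a volume $\Vol(\rho,f)$, see \S\ref{sec:volrep}. Convexity of $f$ always refers to the normal determined by the boundary orientation of $\partial M$.

\begin{thmintro}\label{thmA}
Let $N$ be $M$ endowed with a hyperbolic metric with smooth strictly convex boundary, and let $h$ be the induced metric on $\partial M$. Let $\rho\colon\pi_1(M)\to\PSL(2,\C)$ be any representation, and let $f\colon(\partial\widetilde M,h)\to\HH^3$ be a smooth, $\rho$-equivariant, locally strictly convex isometric immersion. Then
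\[
\Vol(\rho,f)-\frac12\int_{\partial M}H_f\,da\ \le\ V^*(N).
\]
Equality holds if and only if, up to an isometry of $\HH^3$, $\rho$ is the holonomy of $N$ and $f$ is the restriction of its developing map.
\end{thmintro}

For $\sigma\in\cCC(M)$, let $V_C(\sigma)$ be the volume of the convex core, and let
$V_C^*(\sigma)=V_C(\sigma)-\frac12\ell_{\mm(\sigma)}(\bb(\sigma))$
be its dual volume.

\begin{thmintro}\label{thmB}
Let $\sigma\in\cCC(M)$ and $m=\mm(\sigma)$. Let $\rho\colon\pi_1(M)\to\PSL(2,\C)$ be any representation, and let $f\colon\partial\widetilde M\to\HH^3$ be a $\rho$-equivariant locally convex pleated surface, obtained by bending $m$ along some $\lambda\in\cML(\partial M)$. Then
\[
\Vol(\rho,f)-\frac12\ell_m(\lambda)\ \le\ V_C^*(\sigma).
\]
Equality holds if and only if $\lambda=\bb(\sigma)$ and, up to an isometry of $\HH^3$, $\rho$ is the holonomy of $\sigma$ and $f$ is its convex core boundary.
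\end{thmintro}

No assumption is made on $\lambda$, and its closed leaves may have any weight. In both theorems, a single numerical equality forces $\rho$ to be discrete and faithful. The theorems also compare manifolds of different topological types, as Thurston's strict form of Gromov's degree inequality does in the closed case.

\begin{corintro}\label{corC}
Let $N\cong M$ and $N'$ be compact, connected, oriented hyperbolic 3-manifolds. Suppose that both have smooth strictly convex boundary, or that both are convex cores. Let $\Phi\colon(N,\partial N)\to(N',\partial N')$ be a map of degree $d$ whose restriction to $\partial N$ is an orientation-preserving local isometry. Then
\[
V^*(N)\ge d\,V^*(N'),
\]
with equality if and only if $\Phi$ is homotopic, relative to $\partial N$, to a Riemannian covering.
\end{corintro}

The same method gives a variational form of the bending parameterization. Grafting $m$ along $\lambda$ produces a projective structure $Z=\Gr_\lambda m$ on $\partial M$, and a hyperbolic end with pleated boundary. This end has the same conformal structure at infinity as exactly one element of $\cCC(M)$. The manifold and the end both have infinite volume, but the difference of their volumes is a well-defined number $v(Z)$, see \S\ref{sec:virtual} and \S\ref{sec:limit}. In the language of Krasnov--Schlenker \cite{KS1,KS2}, it is the renormalized volume of the manifold minus that of the end.

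\begin{thmintro}\label{thmD}
Let $\sigma\in\cCC(M)$ be non-Fuchsian and let $\lambda=\bb(\sigma)$. Then
\[
V_C(\sigma)=\min_{m\in\cT(\partial M)}v(\Gr_\lambda m),
\]
and the minimum is attained only at $m=\mm(\sigma)$.
\end{thmintro}

The case $\lambda=0$, which occurs when $M$ is acylindrical, is the known fact that the structure with totally geodesic core boundary minimizes the renormalized volume \cite{BBB,VP}.

\subsection*{A comparison principle}
Let $S$ be any strictly convex solution of the Gauss--Codazzi equations on $\partial M$. In general it bounds nothing, but one can assign to it a \emph{virtual volume} $v(S)$ as above. By Schlenker's theorem, the induced metric of $S$ is that of the boundary of a hyperbolic manifold $N_+$. Under mild assumptions, its third fundamental form is that of the boundary of another one, $N_-$. Theorem \ref{thm:comparison} states that
\[
\Vol(N_-)\ \le\ v(S)\ \le\ V^*(N_+)+\frac12\int_S H\,da,
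\]
and that both gaps can only shrink when $S$ moves outwards.

\subsection*{Strategy}
Along an increasing path of boundary metrics, the Schl\"afli formula and the inequality of arithmetic and geometric means bound the variation of $V^*(N_+)$ by an integral which depends only on the path. For a path swept out by convex surfaces, that integral is exactly the variation of their own dual volume. We follow $S$ far towards infinity, and then switch to the convex surfaces of the Kleinian manifold with the same conformal boundary. The cost of the switch tends to zero, and this proves the comparison principle.

The pointwise inequality is the one in Herglotz's proof of the rigidity of ovaloids. The integral is the three-dimensional Riemannian form of the Baierlein--Sharp--Wheeler action \cite{BSW}. Moving a boundary inequality to infinity by a monotone quantity is in the spirit of Shi--Tam \cite{ST}.

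When $S$ comes from a representation, the barycenter method shows that $\Vol(\rho,f)\le v(S)$, which gives Theorem \ref{thmA}. Theorems \ref{thmB} and \ref{thmD} follow by approximating pleated surfaces with surfaces of constant curvature, as in \cite{DS1,DS2}.

\subsection*{What is not proved}
The uniqueness theorems of \cite{Sch,DS1,DS2} are inputs, and we do not give new proofs of them. We do not treat cusps, since we rely on \cite{Sch}. We also leave open whether $\Vol(\rho,f)\le V_C(\sigma)$ when $f$ has the same bending lamination as $\sigma$, rather than the same metric.

\subsection*{Organization}
Section \ref{sec:background} fixes notation and states the results we use. Section \ref{sec:comparison} proves the comparison principle. Section \ref{sec:smooth} proves Theorem \ref{thmA}. Section \ref{sec:cores} proves Theorems \ref{thmB} and \ref{thmD} and Corollary \ref{corC}.

\section{Background}\label{sec:background}

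\subsection{Convex surfaces and the Schl\"afli formula}
A \emph{convex surface} $S$ is a pair $(I,B)$ on $\partial M$, where $I$ is a smooth metric and $B$ is a self-adjoint positive definite operator satisfying
\[
d^\nabla B=0,\qquad \det B=1+K_I .
\]
Each component of $S$ is realized by an equivariant immersion $f$ of its universal cover in $\HH^3$, with oriented unit normal $n$ and shape operator $B=\nabla n$. We write $\II=I(B\cdot,\cdot)$, $\III=I(B\cdot,B\cdot)$, $H=\tr B$, and $da$ for the area form of $I$. The metric $\III$ has area form $\det B\,da$ and curvature $1-1/\det B$.

A \emph{convex metric} on $M$ is a hyperbolic metric whose boundary is a convex surface for the outward normal. In order to treat the two boundary value problems together, we put, for a convex surface $S$ and a convex metric $N$,
\[
h^+(S)=I,\qquad h^-(S)=\III,\qquad U_+(N)=-V^*(N),\qquad U_-(N)=\Vol(N).
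\]

\begin{lemma}\label{lem:schlafli}
Along a smooth path of convex metrics, let $Q_\pm=\frac12(h^\pm)^{-1}\dot h^\pm$. Then
\[
\dot U_+=\frac12\int_{\partial M}\tr(Q_+B^{-1})\det B\,da,\qquad
\dot U_-=\frac12\int_{\partial M}\tr(Q_-B)\,da .
\]
\end{lemma}
\begin{proof}
The Schl\"afli formula of Rivin--Schlenker \cite{RS} reads
\[
2\dot U_-=\int\big(\dot H+\tr(Q_+B)\big)\,da.
\]
The derivative of $\int H\,da$ is $\int(\dot H+H\tr Q_+)\,da$, and $H\Id-B=(\det B)B^{-1}$. This gives the first identity. In an orthonormal basis in which $B$ is diagonal, with entries $k_i$, we have $(Q_-)_{ii}=(Q_+)_{ii}+\dot B_{ii}/k_i$. Hence $\tr(Q_-B)=\tr(Q_+B)+\dot H$, which gives the second.
\end{proof}

\subsection{Projective structures and Epstein surfaces}\label{sec:epstein}
See \cite{Eps,KS1,Dum} for this subsection. We use the hyperboloid model, and identify $\CP^1$ with the projectivized light cone.

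Let $Z$ be a projective structure on $\partial M$ with developing map $D$, and let $\hg$ be a smooth conformal metric on $Z$, with curvature $\hK$ and area form $d\hat a$. There is a unique lift $\xi$ of $D$ to the future light cone with $\langle d\xi,d\xi\rangle=\hg$. There is a unique null vector field $\eta$ with $\langle\eta,\xi\rangle=-2$ and $\langle\eta,d\xi\rangle=0$. The \emph{Epstein surfaces} $S_t$ of $(Z,\hg)$ and their normals are
\[
f_t=\tfrac12(e^t\xi+e^{-t}\eta),\qquad n_t=\tfrac12(e^t\xi-e^{-t}\eta).
\]
They are equidistant from each other. One has $d\eta=d\xi\circ\hB$, where $\hB$ is $\hg$-self-adjoint and
\begin{equation}\label{eq:trace}
\tr\hB=-2\hK .
\end{equation}
The surface $S_t$ is convex exactly when the eigenvalues of $e^{-2t}\hB$ lie in $(-1,1)$. In that case
\begin{equation}\label{eq:expansion}
h^\pm(S_t)=\tfrac14\,\hg\big((e^{2t}\Id\pm2\hB+e^{-2t}\hB^2)\cdot,\cdot\big),\qquad
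da_t=\tfrac14\big(e^{2t}-2\hK+e^{-2t}\det\hB\big)\,d\hat a,
\end{equation}
and the curvatures of $h^\pm(S_t)$ have the sign of $\hK$.

Every convex surface $S$ is the surface $S_0$ of a pair $(Z,\hg)$: take $\xi=f+n$, so that $D$ is the hyperbolic Gauss map. If $Z$ is fixed and $\hg$ varies with derivative $2\varphi\hg$, then each $f_t$ has normal speed $\varphi$. This follows by differentiating $\langle f_t,e^t\xi\rangle=-1$.

By the Ahlfors--Bers theorem, each $X\in\cT(\partial M)$ is the conformal boundary of a unique $\sigma_X\in\cCC(M)$. We call the projective structure at infinity of $\sigma_X$ \emph{Kleinian}. For a Kleinian structure and large $t$, the Epstein surfaces bound compact convex domains which are isotopic to $M$ and exhaust $\sigma_X$.

\subsection{Prescribing boundary data}
A smooth metric on $\partial M$ is \emph{$(+)$-admissible} if it has curvature $K>-1$. It is \emph{$(-)$-admissible} if $K<1$ and all its closed geodesics which are contractible in $M$ are longer than $2\pi$.

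\begin{theorem}[Labourie \cite{Lab92}, Schlenker \cite{Sch}]\label{thm:schlenker}
A metric $h$ on $\partial M$ equals $h^\pm(\partial N)$ for some convex metric $N$ on $M$ if and only if it is $(\pm)$-admissible. In that case $N=N_\pm(h)$ is unique up to isotopy, and every first-order deformation of $N$ preserving $h^\pm$ is trivial.
\end{theorem}

\begin{lemma}\label{lem:smoothdep}
If $h_s$ is a smooth path of $(\pm)$-admissible metrics, then $N_\pm(h_s)$ is, locally in $s$, a smooth path of convex metrics.
\end{lemma}
\begin{proof}
For fixed $h=h^\pm$, the operator $B^{\pm1}$ solves the Codazzi equation of $h$ and has determinant $1\pm K_h$. This system is elliptic. On a component of genus $g$, its linearization is a real Cauchy--Riemann operator on a line bundle of degree $4g-4>2g-2$. It is therefore onto, with kernel of dimension $6g-6$.

So the convex surfaces near $\partial N_\pm(h_{s_0})$ with $h^\pm=h_s$ form a smooth family of manifolds of dimension $\dim\cT(\partial M)$. They map smoothly to the space of projective structures, in which the Kleinian structures form a submanifold of codimension $\dim\cT(\partial M)$. Infinitesimal rigidity says that, for $s=s_0$, the map is transverse to this submanifold. We conclude by the implicit function theorem.
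\end{proof}

\begin{theorem}[Dular--Schlenker \cite{DS1,DS2}]\label{thm:DS}
The map $\mm\colon\cCC(M)\to\cT(\partial M)$ is a homeomorphism. The map $\bb$ is a homeomorphism from the non-Fuchsian locus $\cCC^{\nf}(M)$ onto the open subset $\Pnc(M)$ of $\cML(\partial M)$.
\end{theorem}

For a Fuchsian structure, $\mm$ and $\bb$ refer to the two-sided boundary of the flat convex core, and $\bb$ does not lie in $\Pnc(M)$. The functions $V_C$ and $V_C^*$ are continuous on $\cCC(M)$ \cite{Bon}.

\subsection{Hyperbolic ends}\label{sec:ends}
By a theorem of Thurston, every projective structure on $\partial M$ is $Z=\Gr_\lambda m$ for a unique pair $(m,\lambda)$, see \cite{Dum}. It is the boundary at infinity of a hyperbolic end $E\cong\partial M\times(0,\infty)$. The metric boundary $\partial_0E$ is the locally convex pleated surface obtained by bending $m$ along $\lambda$. When $Z$ is Kleinian, $E$ is the complement of the convex core. We use the following facts.
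\begin{enumerate}
\item[(E1)] The nearest-point projection $E\to\partial_0E$ is $1$-Lipschitz. The $r$-neighborhood of $\partial_0E$ has volume
$2\pi|\chi(\partial M)|\int_0^r\cosh^2t\,dt+\frac12\ell_m(\lambda)\sinh^2r$ \cite{EM}.
\item[(E2)] For each $k\in(-1,0)$, the end contains a unique convex surface $S^k$ of constant curvature $k$ parallel to $\partial_0E$. These surfaces have projective structure $Z$ and form a smooth foliation of $E$. They move outwards as $k$ increases, and tend to $\partial_0E$ as $k\to-1$. For fixed $k$, they depend continuously on $Z$ \cite{Lab91}.
\item[(E3)] For every free homotopy class $c$ of closed curves, the length of $c$ for $\III(S^k)$ tends to $i(\lambda,c)$ as $k\to-1$ \cite{Bel}; see also \cite{DS1}.
\end{enumerate}

\subsection{Volume of a representation}\label{sec:volrep}
Let $f\colon\partial\widetilde M\to\HH^3$ be a $\rho$-equivariant Lipschitz map. Since $\HH^3$ is contractible, $f$ has an equivariant Lipschitz extension $\Psi$ to $\widetilde M$. We set
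\[
\Vol(\rho,f)=\int_M\Psi^*\mathrm{vol}_{\HH^3}.
\]
By Stokes' theorem this does not depend on $\Psi$. Under an equivariant homotopy of $f$, it changes by the signed volume swept out.

\section{A comparison principle for convex surfaces}\label{sec:comparison}

\subsection{Virtual volume}\label{sec:virtual}
Let $S=S_0$ be a convex surface, with data $(Z,\hg)$ and conformal structure $X$ at infinity. We mark with a superscript $\circ$ the objects built from the same metric $\hg$ and the Kleinian projective structure on $X$. For large $t$, the surface $S_t^\circ$ bounds a compact convex domain $N_t^\circ$ in $\sigma_X$. By \eqref{eq:expansion},
\begin{equation}\label{eq:areas}
da_t-da_t^\circ=\tfrac14e^{-2t}(\det\hB-\det\hB^\circ)\,d\hat a .
\end{equation}
Hence the following limit exists.

\begin{definition}
The \emph{virtual volume} of $S$ is
\[
v(S)=\lim_{t\to\infty}\Big(\Vol(N^\circ_t)-\int_0^t\area(S_\tau)\,d\tau\Big).
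\]
We put $u_+(S)=\frac12\int H\,da-v(S)$ and $u_-(S)=v(S)$.
\end{definition}

\begin{lemma}\label{lem:virtual}
\begin{enumerate}
\item As $t\to\infty$, we have $u_\pm(S_t)-U_\pm(N_t^\circ)\to0$.
\item Along a smooth family of convex surfaces with fixed projective structure and normal speed $\varphi$,
\[
\dot u_+=\int\varphi\det B\,da,\qquad\dot u_-=\int\varphi\,da .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By definition, $v(S_t)=v(S)+\int_0^t\area(S_\tau)\,d\tau$, so $v(S_t)-\Vol(N_t^\circ)\to0$. The total mean curvature of an equidistant family is the derivative of its area. By \eqref{eq:areas}, the total mean curvatures of $S_t$ and $S_t^\circ$ thus differ by $O(e^{-2t})$. This proves (1).

In (2), all the surfaces $S_t$ and $S_t^\circ$ move with the same normal speed $\varphi$, by \S\ref{sec:epstein}. The expression whose limit defines $v$ therefore has derivative
\[
\int\varphi\,da_t^\circ-\Big(\int\varphi\,da_t-\int\varphi\,da\Big).
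\]
By \eqref{eq:areas}, this tends to $\int\varphi\,da$, locally uniformly along the family. So $\dot v=\int\varphi\,da$. Finally, under a normal variation, $\dot H=-\Delta\varphi+(2-\tr B^2)\varphi$ and the derivative of $da$ is $H\varphi\,da$. Hence $\int H\,da$ has derivative $\int\varphi(2+2\det B)\,da$, which gives $\dot u_+$.
\end{proof}

\subsection{The action of a path of metrics}
A smooth path $h_s$ of metrics on $\partial M$ is \emph{increasing} if $\dot h_s\ge0$. If moreover $1\pm K_{h_s}>0$, we put $Q=\frac12h^{-1}\dot h$ and define
\[
\cA_\pm(h,\dot h)=\int_{\partial M}\sqrt{(1\pm K_h)\det Q}\ da_h .
\]
The integral of $\cA_\pm$ along the path is its \emph{action}. Note that $\sqrt{\det Q}\,da_h$ is the area form of $\frac12\dot h$.

\begin{lemma}\label{lem:action}
Along an increasing path of $(\pm)$-admissible metrics,
\[
\frac{d}{ds}U_\pm(N_\pm(h_s))\ \ge\ \cA_\pm(h_s,\dot h_s).
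\]
If equality holds at a time when $Q>0$, then $Q$ is pointwise proportional to $B^{\pm1}$, where $B$ is the shape operator of $\partial N_\pm(h_s)$.
\end{lemma}
\begin{proof}
The derivative exists by Lemma \ref{lem:smoothdep}. The operators $Q\ge0$ and $B^{\mp1}>0$ are self-adjoint for $h$. Their product is thus diagonalizable with nonnegative eigenvalues, and
\[
\tfrac12\tr(QB^{\mp1})\ge\sqrt{\det Q\,(\det B)^{\mp1}},
\]
with equality only where $QB^{\mp1}$ is scalar. By Lemma \ref{lem:schlafli}, for both signs,
\[
\dot U_\pm\ge\int\sqrt{\det Q\det B}\ da .
\]
For the sign $+$, we have $\det B=1+K_h$ and $da_h=da$. For the sign $-$, we have $1/\det B=1-K_h$ and $da_h=\det B\,da$. In both cases the right-hand side is $\cA_\pm$.
\end{proof}

An \emph{outward family} is a smooth family of convex surfaces with fixed projective structure and normal speed $\varphi\ge0$. Examples are the equidistant surfaces $S_t$ and the surfaces $S^k$ of (E2).

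\begin{lemma}\label{lem:outward}
Fix a sign. After reparameterization by an isotopy of $\partial M$, the metrics $h^\pm$ of an outward family form an increasing path, with $Q=\varphi B^{\pm1}$ and
\[
\dot u_\pm=\cA_\pm(h^\pm,\dot h^\pm).
\]
\end{lemma}
\begin{proof}
For the sign $+$, parameterize the family so that $\dot f=\varphi n$. Then $\dot h^+=2\varphi\II$. For the sign $-$, parameterize it so that $\dot f=\varphi n+df(B^{-1}\nabla\varphi)$. Then $\dot n=\varphi f$, and $h^-=\langle dn,dn\rangle$ has derivative $2\varphi\II$. Thus $Q=\varphi B^{\pm1}$. It follows that $\cA_+=\int\varphi\det B\,da$ and $\cA_-=\int\varphi\,da$, and Lemma \ref{lem:virtual}(2) applies.
\end{proof}

For the sign $-$, we only use negatively curved metrics. Their closed geodesics are essential in $\partial M$ and minimize length in their homotopy classes. Therefore:
\begin{equation}\label{eq:admissible}
\parbox{0.8\textwidth}{an increasing path of negatively curved metrics which starts at a $(-)$-admissible metric consists of $(-)$-admissible metrics.}
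\end{equation}

\subsection{The comparison principle}
For any convex surface $S$, the metric $h^+(S)$ is $(+)$-admissible. When we use the sign $-$, we assume that the surfaces have negative curvature and that $h^-(S)$ is $(-)$-admissible. Define the \emph{gap}
\[
G_\pm(S)=u_\pm(S)-U_\pm\big(N_\pm(h^\pm(S))\big).
\]

\begin{theorem}\label{thm:comparison}
\begin{enumerate}
\item The gap $G_\pm$ is nonincreasing along outward families.
\item We have $G_\pm(S)\ge0$.
\item If $G_\pm(S)=0$, then $S$ has the same induced metric and shape operator as the boundary of $N_\pm(h^\pm(S))$. In particular, its projective structure is Kleinian.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Lemmas \ref{lem:action} and \ref{lem:outward}, together with \eqref{eq:admissible}.

For (2), it suffices by (1) to show that $\liminf_{T\to\infty}G_\pm(S_T)\ge0$. Fix a large $T$, and for $t\in[T,T+1]$ let
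\[
h_t=(T+1-t)\,h^\pm(S_t)+(t-T)\,h^\pm(S_t^\circ).
\]
This path goes from $h^\pm(S_T)$ to $h^\pm(S^\circ_{T+1})$. We estimate its action, with constants independent of $T$.

By \eqref{eq:expansion}, we have $4e^{-2t}h_t=\hg+O(e^{-2t})$ in the $C^2$ norm. Hence
\begin{equation}\label{eq:curv}
K_{h_t}=4e^{-2t}\hK+O(e^{-4t}).
\end{equation}
Differentiating in $t$ gives
\[
\tfrac12\hg^{-1}\dot h_t=\tfrac14e^{2t}\Big(\Id\pm e^{-2t}(\hB^\circ-\hB)+O(e^{-4t})\Big).
\]
For large $T$, the path is thus increasing. It is admissible by \eqref{eq:curv}; for the sign $-$, we also use $\hK<0$ and \eqref{eq:admissible}. The operator $\hB^\circ-\hB$ is traceless by \eqref{eq:trace}. So the area form of $\frac12\dot h_t$ is $\frac14e^{2t}(1+O(e^{-4t}))\,d\hat a$, and
\[
\cA_\pm(h_t,\dot h_t)=\frac14\int\big(e^{2t}\pm2\hK\big)\,d\hat a+O(e^{-2t}).
\]
The same computation applies to the path $h^\pm(S_t)$, without the term $\hB^\circ-\hB$, and gives the same expression. By Lemma \ref{lem:outward}, the action of $(h_t)$ is therefore
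\[
u_\pm(S_{T+1})-u_\pm(S_T)+O(e^{-2T}).
\]

By the uniqueness in Theorem \ref{thm:schlenker}, we have $N_\pm(h_{T+1})=N^\circ_{T+1}$. Integrating Lemma \ref{lem:action} now yields
\[
U_\pm(N_{T+1}^\circ)-U_\pm\big(N_\pm(h^\pm(S_T))\big)\ \ge\ u_\pm(S_{T+1})-u_\pm(S_T)+O(e^{-2T}).
\]
Equivalently,
\[
G_\pm(S_T)\ \ge\ u_\pm(S_{T+1})-U_\pm(N^\circ_{T+1})+O(e^{-2T}).
\]
The right-hand side tends to $0$ by Lemma \ref{lem:virtual}(1). This proves (2).

Suppose that $G_\pm(S)=0$. By (1) and (2), $G_\pm(S_t)=0$ for all $t\ge0$. So equality holds in Lemma \ref{lem:action} at $t=0$, where $Q=B_S^{\pm1}$. Hence $B_S$ is pointwise proportional to the shape operator of $\partial N_\pm(h^\pm(S))$. The two operators are positive and have the same determinant, which is prescribed by the curvature of $h^\pm(S)$. They are thus equal, and so are the induced metrics.
\end{proof}

\section{Smooth convex boundaries}\label{sec:smooth}

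The aim of this section is to compare the volume of a representation with the virtual volume of its boundary, and to deduce Theorem \ref{thmA}.

Let $\rho\colon\pi_1(M)\to\PSL(2,\C)$ be a representation, and let $D\colon\partial\widetilde M\to\CP^1$ be a $\rho$-equivariant, orientation-preserving local diffeomorphism. It defines a projective structure $Z$ on $\partial M$, with conformal structure $X$. Write $\sigma_X=\HH^3/\Gamma$, with domain of discontinuity $\Omega$. We identify $\pi_1(M)$ with $\Gamma$ and $\partial\widetilde M$ with $\Omega$. Then $D\colon\Omega\to\CP^1$ is holomorphic and locally injective. Since $\Gamma$ is convex co-compact, $\Omega$ has full measure in $\CP^1$, by a theorem of Ahlfors.

\subsection{The barycenter map}
Let $\nu_x$ be the visual probability measure seen from $x\in\HH^3$. The fibres of $D$ are countable, so $D_*\nu_x$ has no atoms. Following Douady--Earle \cite{DE} and Besson--Courtois--Gallot \cite{BCG}, let $F(x)$ be the barycenter of $D_*\nu_x$. It is the unique minimum of the average of the Busemann functions for this measure. If $e_y(\theta)$ denotes the unit vector at $y$ pointing to $\theta$, then $F(x)$ is characterized by
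\begin{equation}\label{eq:bary}
\int e_{F(x)}(D\theta)\,d\nu_x(\theta)=0 .
\end{equation}
The map $F\colon\HH^3\to\HH^3$ is smooth and $\rho$-equivariant. The next lemma is the Jacobian estimate of \cite{BCG}. We recall its proof because we need the equality case.

\begin{lemma}\label{lem:jac}
We have $\Jac F\le1$. If equality holds at one point, then $D$ is the restriction of a M\"obius transformation.
\end{lemma}
\begin{proof}
Fix $x$, and write $p(\theta)=e_{F(x)}(D\theta)$ and $q(\theta)=e_x(\theta)$. Put
\[
P=\int p\otimes p\,d\nu_x,\qquad C=\int p\otimes q\,d\nu_x .
\]
The operator $P$ has trace $1$. It is positive definite because $D_*\nu_x$ is not carried by a circle. The logarithmic derivative of $\nu_x$ in a direction $w$ is $2\langle q,w\rangle$, and $\nabla e=-(\Id-e\otimes e)$. Differentiating \eqref{eq:bary} therefore gives
\begin{equation}\label{eq:dF}
(\Id-P)\,dF=2C .
\end{equation}
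Since $\int q\otimes q\,d\nu_x=\frac13\Id$, we have
\[
P-3CC^{T}=\int(p-3Cq)\otimes(p-3Cq)\,d\nu_x\ \ge\ 0 .
\]
Hence $|\det C|\le3^{-3/2}\sqrt{\det P}$, with equality only if $p=3Cq$ almost everywhere. If $a,b,c$ are the eigenvalues of $P$, then
\[
\det(\Id-P)=(a+b)(b+c)(c+a)\ge\tfrac89(ab+bc+ca)\ge\tfrac89\sqrt{3abc}.
\]
With \eqref{eq:dF}, these two bounds give $|\Jac F|\le1$.

If $\Jac F(x)=1$, then $p=3Cq$ almost everywhere and $\det C>0$. As $p$ and $q$ are unit vectors, $3C$ is an orientation-preserving linear isometry. So $D$ agrees almost everywhere, and hence on all of $\Omega$, with the M\"obius transformation whose differential at $x$ is $3C$.
\end{proof}

Put
\[
\delta(\rho,D)=\int_{\HH^3/\Gamma}(1-\Jac F)\ \ge\ 0 .
\]
By the lemma, $\delta(\rho,D)=0$ only if $D$ is a M\"obius transformation. In that case $D$ conjugates the inclusion of $\Gamma$ to $\rho$.

\subsection{Behaviour at infinity}
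Fix a conformal metric $\hg$ on $X$. Let $f_t$ and $f_t^\circ\colon\Omega\to\HH^3$ be the Epstein maps associated with $D$ and with the inclusion $\Omega\subset\CP^1$. Their areas grow like $e^{2t}$, so we need to locate $F$ with an error $o(e^{-2t})$.

\begin{lemma}\label{lem:asymptotic}
As $t\to\infty$, uniformly in $\theta_0\in\Omega$,
\[
d\big(F(f_t^\circ(\theta_0)),f_t(\theta_0)\big)=o(e^{-2t}),
\]
and $dF$ is bounded at $f^\circ_t(\theta_0)$.
\end{lemma}
\begin{proof}
By equivariance, we may let $\theta_0$ range over a compact subset of $\Omega$. Choose upper half-space coordinates in which $\theta_0=0$ and $f_t^\circ(\theta_0)=(0,\epsilon)$, where $\epsilon=e^{-t}$. Compose $D$ with a M\"obius transformation so that it has the 2-jet of the identity at $0$. These normalizations range over a compact set of M\"obius transformations. There is thus a uniform $r>0$ such that, for $|z|\le r$,
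\[
D(z)=z+\alpha z^3+O(|z|^4)\qquad\text{and}\qquad|D(z)-z|\le|z|/2,
\]
with $\alpha$ and the implied constant uniformly bounded. The point $f_t(\theta_0)$ depends only on the 1-jet of $\xi$, hence only on $\hg$ and the 2-jet of $D$ at $\theta_0$. So $f_t(\theta_0)=(0,\epsilon)$ as well.

Rescale source and target by $1/\epsilon$. Our base point becomes $o=(0,1)$, and $D$ becomes $D_\epsilon(w)=D(\epsilon w)/\epsilon$. Write $\nu=\nu_o$ and $e=e_o$, so that
\[
d\nu=\frac{|dw|^2}{\pi(1+|w|^2)^2},\qquad e(w)=\frac{(2w,\,|w|^2-1)}{1+|w|^2}.
\]
We claim that
\begin{equation}\label{eq:gradient}
\int e(D_\epsilon w)\,d\nu=\int\big(e(D_\epsilon w)-e(w)\big)\,d\nu=o(\epsilon^2).
\end{equation}

\emph{The region $|w|\le r/\epsilon$.} The first and second derivatives of $e$ are $O((1+|w|)^{-2})$ and $O((1+|w|)^{-3})$. Taylor's formula gives
\[
e(D_\epsilon w)-e(w)=\epsilon^2\,de_w(\alpha w^3)+O(\epsilon^3|w|^2).
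\]
As a function of $\arg w$, the first term contains only the frequencies $\pm1,\pm2,\pm3$. It therefore integrates to zero on each circle centered at $0$. The remainder contributes $O(\epsilon^3\log(1/\epsilon))$.

\emph{The region $|w|>r/\epsilon$.} In the coordinate $z=\epsilon w$, the measure $d\nu(w)$ is at most a constant times $\epsilon^2d\nu(z)$. Moreover $|e(w)-e(\infty)|\le2/|w|$. Hence $e(D_\epsilon w)-e(w)=O(\sqrt\epsilon)$ wherever $|D(z)|\ge\sqrt\epsilon$, and this region contributes
\[
O\Big(\epsilon^2\big(\sqrt\epsilon+\nu\{z:|D(z)|<\sqrt\epsilon\}\big)\Big).
\]
A finite measure without atoms on the sphere gives uniformly small mass to small disks. By compactness of the normalizations, this contribution is $o(\epsilon^2)$, uniformly in $\theta_0$. This proves \eqref{eq:gradient}.

The measures $(D_\epsilon)_*\nu$ converge weakly to $\nu$, uniformly in $\theta_0$. For small $\epsilon$, the Hessian of the averaged Busemann function is therefore uniformly positive on the unit ball about $o$. Its gradient at $o$ is $o(\epsilon^2)$ by \eqref{eq:gradient}, so its minimum lies at distance $o(\epsilon^2)$ from $o$. The Hessian at the minimum is $\Id-P$, so \eqref{eq:dF} bounds $dF$.
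\end{proof}

\begin{proposition}\label{prop:deficit}
If the Epstein surface $S=S_0$ of $(Z,\hg)$ is convex, then
\[
\Vol(\rho,f_0)=v(S)-\delta(\rho,D).
\]
\end{proposition}
\begin{proof}
The restriction of $F$ to the lift of $N_t^\circ$ extends $F\circ f_t^\circ$. Hence
$\Vol(\rho,F\circ f_t^\circ)=\int_{N_t^\circ}\Jac F$.

By Lemma \ref{lem:asymptotic} and \eqref{eq:expansion}, the maps $F\circ f_t^\circ$ and $f_t$ are uniformly Lipschitz for the induced metric of $S_t^\circ$, and they are at distance $o(e^{-2t})$. That metric has area $O(e^{2t})$. So the geodesic homotopy between the two maps sweeps out a volume $o(1)$, and
\[
\Vol(\rho,f_0)+\int_0^t\area(S_\tau)\,d\tau=\Vol(\rho,f_t)=\Vol(N^\circ_t)-\int_{N_t^\circ}(1-\Jac F)+o(1).
\]
Now let $t\to\infty$.
\end{proof}

\subsection{Volume rigidity}
\begin{proof}[Proof of Theorem \ref{thmA}]
The immersion $f$ defines a convex surface $S$ with $h^+(S)=h$, and $N=N_+(h)$. Let $D$ be the Gauss map of $f$, so that $f=f_0$. By Proposition \ref{prop:deficit} and the definition of $G_+$,
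\[
V^*(N)-\Big(\Vol(\rho,f)-\frac12\int H_f\,da\Big)=G_+(S)+\delta(\rho,D).
\]
Both terms on the right are nonnegative, by Theorem \ref{thm:comparison} and Lemma \ref{lem:jac}.

Suppose that both vanish. By Theorem \ref{thm:comparison}(3), the surfaces $S$ and $\partial N$ have the same metric $\hg$ at infinity. Thus the complete extension of $N$ is $\sigma_X$, and the developing map of $N$ restricts to $f_0^\circ$ on the boundary. Since $\delta(\rho,D)=0$, the map $D$ is a M\"obius transformation. It conjugates the holonomy of $N$ to $\rho$ and takes $f_0^\circ$ to $f$. The converse is clear.
\end{proof}

\section{Convex cores}\label{sec:cores}

\subsection{The pleated limit}\label{sec:limit}
Let $Z=\Gr_\lambda m$ be any projective structure on $\partial M$, with end $E$. Let $E^k$ be the region between $\partial_0E$ and $S^k$. By Lemma \ref{lem:virtual}(2), the number
\[
v(Z)=v(S^k)-\Vol(E^k)
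\]
does not depend on $k$. If $Z$ is the projective structure at infinity of $\sigma\in\cCC(M)$, then $v(Z)=V_C(\sigma)$.

\begin{lemma}\label{lem:limit}
As $k$ decreases to $-1$, the number $u_-(S^k)$ decreases to $v(Z)$, and $u_+(S^k)$ decreases to $\frac12\ell_m(\lambda)-v(Z)$.
\end{lemma}
\begin{proof}
Monotonicity follows from Lemma \ref{lem:virtual}(2). By (E2), $\Vol(E^k)\to0$. The $r$-neighborhood of $E^k$ has volume
\[
\Vol(E^k)+\frac{2\pi|\chi(\partial M)|}{|k|}\int_0^r\big(\cosh^2t+(1+k)\sinh^2t\big)\,dt+\frac{\sinh^2r}{2}\int_{S^k}H\,da .
\]
By (E2), this tends to the volume of the $r$-neighborhood of $\partial_0E$. Comparing with (E1), we get $\int_{S^k}H\,da\to\ell_m(\lambda)$.
\end{proof}

\subsection{Prescribed metric}
\begin{proposition}\label{prop:metric}
Let $\sigma\in\cCC(M)$ and $m=\mm(\sigma)$. For every $\lambda\in\cML(\partial M)$,
\[
v(\Gr_\lambda m)-\tfrac12\ell_m(\lambda)\le V_C^*(\sigma).
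\]
\end{proposition}
\begin{proof}
Let $S^k$ be the constant curvature surfaces of $\Gr_\lambda m$. Let $N^k=N_+(h^+(S^k))$, and let $\sigma_k\in\cCC(M)$ be its complete extension. Then $\partial N^k$ is the surface of curvature $k$ in the ends of $\sigma_k$. Lemma \ref{lem:limit}, applied to these ends, gives $V^*(N^k)\le V^*_C(\sigma_k)$. By Theorem \ref{thm:comparison},
\begin{equation}\label{eq:klevel}
-u_+(S^k)\le V^*(N^k)\le V_C^*(\sigma_k).
\end{equation}

We check that $\sigma_k\to\sigma$ as $k\to-1$. Let $m_k$ be the hyperbolic metric $|k|\,h^+(S^k)$. By (E1), applied to the end of $\Gr_\lambda m$ and to the ends of $\sigma_k$, every closed curve $c$ satisfies
\[
\ell_m(c)\le|k|^{-1/2}\ell_{m_k}(c),\qquad\ell_{\mm(\sigma_k)}(c)\le|k|^{-1/2}\ell_{m_k}(c).
\]
Convergence for Thurston's asymmetric metric, in either direction, is equivalent to convergence in Teichm\"uller space \cite{PT}. The first inequality thus gives $m_k\to m$, and the second then gives $\mm(\sigma_k)\to m$. By Theorem \ref{thm:DS}, $\sigma_k\to\sigma$.

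We conclude by letting $k\to-1$ in \eqref{eq:klevel}, using Lemma \ref{lem:limit} and the continuity of $V_C^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The pleated surface $f$ is the metric boundary of the end of $Z=\Gr_\lambda m$. The developing map $D$ of $Z$ and the immersions $f^k$ of the surfaces $S^k$ are thus defined on $\partial\widetilde M$, and are $\rho$-equivariant. The nearest-point projection gives a homotopy from $S^k$ to $\partial_0E$ which sweeps out $E^k$. Hence $\Vol(\rho,f^k)=\Vol(\rho,f)+\Vol(E^k)$, and Proposition \ref{prop:deficit} gives
\[
\Vol(\rho,f)=v(Z)-\delta(\rho,D).
\]
By Proposition \ref{prop:metric},
\[
\Vol(\rho,f)-\tfrac12\ell_m(\lambda)\le V_C^*(\sigma)-\delta(\rho,D)\le V^*_C(\sigma).
\]

If equality holds, then $D$ is a M\"obius transformation. Up to this isometry, $\rho$ is the holonomy of $\sigma_X$, $Z$ is its projective structure at infinity, and $f$ is its convex core boundary. In particular $\mm(\sigma_X)=m$ and $\bb(\sigma_X)=\lambda$. By Theorem \ref{thm:DS}, $\sigma_X=\sigma$. The converse is clear.
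\end{proof}

\subsection{Prescribed bending}
The following lemma uses the approximation of the bending map introduced in \cite{DS1}.

\begin{lemma}\label{lem:approx}
Let $\sigma\in\cCC^{\nf}(M)$, and let $Z=\Gr_\lambda m$, with $\lambda=\bb(\sigma)$ and $m$ arbitrary. For $k$ close to $-1$, there is $\sigma_k\in\cCC(M)$ whose surface of curvature $k$ has the same third fundamental form as that of $Z$, up to isotopy. These can be chosen so that $\sigma_k\to\sigma$ as $k\to-1$.
\end{lemma}
\begin{proof}
For any projective structure $Y$, the third fundamental form of its surface of curvature $k$ is $\epsilon_k^2\,m^*_k(Y)$, where $m_k^*(Y)$ is hyperbolic and $\epsilon_k^2=(1+k)/|k|$. Fix $m_0\in\cT(\partial M)$. The left earthquake map $\mathcal E\colon\cML(\partial M)\to\cT(\partial M)$ based at $m_0$ is a homeomorphism \cite{Ker}. It satisfies $|\ell_{\mathcal E(\mu)}(c)-i(\mu,c)|\le\ell_{m_0}(c)$ for every closed curve $c$, see \cite{BS}. Put $\bb_k(Y)=\epsilon_k\,\mathcal E^{-1}(m^*_k(Y))$. Then
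\begin{equation}\label{eq:quake}
\big|\,i(\bb_k(Y),c)-\epsilon_k\ell_{m_k^*(Y)}(c)\big|\le\epsilon_k\ell_{m_0}(c).
\end{equation}
By (E3), $\bb_k(Z)\to\lambda$.

Now restrict $\bb_k$ to Kleinian structures, and view it as a continuous map on $\cCC^{\nf}(M)$. By Lemma \ref{lem:outward} and (E3), the continuous functions $\epsilon_k\ell_{m_k^*}(c)$ decrease to the continuous function $i(\bb(\cdot),c)$. By Dini's theorem and \eqref{eq:quake}, $\bb_k\to\bb$ locally uniformly.

The map $\bb$ is an open embedding into $\cML(\partial M)$, which is homeomorphic to a Euclidean space. Take any small closed ball about $\sigma$. For $k$ close to $-1$, the restriction of $\bb_k$ to this ball has degree $\pm1$ over $\bb_k(Z)$. So the ball contains a point $\sigma_k$ with $\bb_k(\sigma_k)=\bb_k(Z)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $Z=\Gr_\lambda m$, with constant curvature surfaces $S^k$. Let $\sigma_k$ be given by Lemma \ref{lem:approx}, and let $N^k$ be the domain in $\sigma_k$ bounded by the surface of curvature $k$. For $k$ close to $-1$, the metric $h^-(S^k)$ is then $(-)$-admissible, and $N^k=N_-(h^-(S^k))$. By \eqref{eq:admissible}, $h^-(S^k)$ is $(-)$-admissible for every $k$.

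The domain $N^k$ contains the convex core of $\sigma_k$. For $k$ close to $-1$, Theorem \ref{thm:comparison}(1) therefore gives
\[
v(S^k)=\Vol(N^k)+G_-(S^k)\ \ge\ V_C(\sigma_k)+G_-(S^{-1/2}).
\]
Letting $k\to-1$ and using Theorem \ref{thm:comparison}(2), we obtain
\[
v(Z)\ge V_C(\sigma)+G_-(S^{-1/2})\ge V_C(\sigma).
\]

Equality holds for $m=\mm(\sigma)$. Conversely, if $v(Z)=V_C(\sigma)$, then $Z$ is Kleinian by Theorem \ref{thm:comparison}(3). The corresponding structure has bending lamination $\lambda\in\Pnc(M)$, so it is non-Fuchsian and equals $\sigma$ by Theorem \ref{thm:DS}. Hence $m=\mm(\sigma)$.
\end{proof}

\subsection{Maps of nonzero degree}
\begin{proof}[Proof of Corollary \ref{corC}]
Realize the universal cover $\widetilde N'$ as a convex subset of $\HH^3$. Let $\rho$ be the composition of $\Phi_*$ with the holonomy of $N'$, and let $f$ be the restriction to $\partial\widetilde N$ of a lift of $\Phi$. Then $f$ is isometric and locally convex, and $\Vol(\rho,f)=d\Vol(N')$.

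Each component of $\partial N'$ is covered with total degree $d$. So the total mean curvature of $f$, or the length of its bending lamination, is $d$ times that of $\partial N'$. The inequality now follows from Theorem \ref{thmA} or Theorem \ref{thmB}.

In case of equality, we can realize $\widetilde N$ as a convex subset of $\HH^3$, with holonomy $\rho$, so that $f$ is the inclusion of its boundary. Then $\partial\widetilde N\subset\partial\widetilde N'$. The set $\widetilde N$ is the closed convex hull of its boundary, so $\widetilde N\subset\widetilde N'$. Its boundary misses the connected interior of $\widetilde N'$, so $\widetilde N=\widetilde N'$. The identity therefore descends to a Riemannian covering $N\to N'$, and the geodesic homotopy joins it to $\Phi$ relative to $\partial N$. The converse is clear.
\end{proof}

\end{document}
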